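\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\Lip}{\mathrm{Lip}_c}

\begin{document}

\title[Stable solutions and parallel fields]{An elementary proof of the Liouville theorem \\ for stable solutions on Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Liouville theorem of Farina, Sire and Valdinoci for stable solutions of $-\Delta u=f(u)$ on compact or parabolic manifolds with nonnegative Ricci curvature. A single test function shows that the direction of $\nabla u$ extends across the critical set as a parallel vector field. No unique continuation, maximum principle, elliptic regularity or positive solution of the linearized equation is needed. We also point out that, in the noncompact case, the curvature hypothesis of the original statement has to be corrected, and we describe the exceptions to its literal form.
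\end{abstract}

\maketitle
\tableofcontents

\section*{Notation}

In what follows, $M$ is a smooth, connected Riemannian manifold without boundary. Integrals are taken with respect to the Riemannian measure. We write $\nabla$ for both the gradient and the covariant derivative, $H_v$ for the Hessian of $v$, and $\Lip(M)$ for the Lipschitz functions with compact support. Tensors carry the Hilbert--Schmidt norm. For smooth $v$, the Bochner formula reads
\begin{equation}\label{BOC}
\tfrac12\Delta|\nabla v|^2=|H_v|^2+\langle\nabla\Delta v,\nabla v\rangle+\Ric(\nabla v,\nabla v).
\end{equation}

As in \cite{FSV}, $M$ is called parabolic if each point has a precompact open neighborhood $U$ such that
\begin{equation}\label{PAR}
\inf\Big\{\int_M|\nabla\phi|^2\;:\;\phi\in C_0^\infty(M),\ \phi=1\text{ on }U\Big\}=0.
\end{equation}

Given $f\in C^1(\R)$, we consider solutions $u\in C^2(M)$ of
\begin{equation}\label{PDE}
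-\Delta u=f(u),
\end{equation}
and we set
\[
Q(\xi)=\int_M|\nabla\xi|^2-f'(u)|\xi|^2 .
\]
The solution is stable if $Q(\xi)\ge0$ for all $\xi\in C^\infty_0(M)$, hence, by density, for all $\xi\in\Lip(M)$. The same formula defines $Q$ on compactly supported Lipschitz sections of $TM$ and of the orthogonal sum $TM\oplus\R$.

\section{Main results}

Our aim is an elementary proof of the following Liouville theorem.

\begin{theorem}\label{T1}
Let $\Ric\ge0$ and let $u$ be a stable solution of \eqref{PDE}. Assume that
\begin{itemize}
\item either $M$ is compact,
\item or $M$ is parabolic, $|\nabla u|\in L^\infty(M)$, and $\Ric$ is positive definite at some point.
\end{itemize}
Then $u$ is constant.
\end{theorem}

This is Theorem~1 of \cite{FSV}, with one necessary correction. There, in both cases, it is assumed that $\Ric$ ``does not vanish identically'', and the proof takes this to imply that $\Ric$ is positive definite on an open set (see \cite[Lemma~9]{FSV}). The two conditions agree on surfaces, and in the compact case we need neither of them.

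In the parabolic case, however, \emph{the statement is false if one only asks that $\Ric$ is not the zero tensor}. Indeed, on any product $N\times\R$ the function
\begin{equation}\label{EX}
u(x,t)=\tanh(t/\sqrt2)
\end{equation}
solves $-\Delta u=u-u^3$ and has bounded gradient. It is stable, because $h=\partial_tu>0$ satisfies $-\partial_t^2h=f'(u)h$, so that $Q(\xi)\ge\int h^2|\partial_t(\xi/h)|^2$. The manifold $S^2\times\R$ is complete and parabolic (use cutoffs of the form $\tau(t/R)$), and its Ricci tensor is nonnegative and nowhere zero.

Products are the only exceptions:

\begin{theorem}\label{T2}
Let $M$ be complete and parabolic, with $\Ric\ge0$. Let $u$ be a nonconstant stable solution of \eqref{PDE}, with $|\nabla u|\in L^\infty(M)$. Then $M$ is isometric to a product $N\times\R$, and $u(x,t)=y(t)$ with $y'>0$.
\end{theorem}

In view of \eqref{EX}, we thus obtain the literal statement of \cite[Theorem~1]{FSV} on every manifold on which it is true. Since complete surfaces of nonnegative curvature are parabolic \cite{Huber}, Theorem~\ref{T2} also contains \cite[Theorem~2]{FSV}, according to which the regular level curves of such a solution on a flat surface are geodesics.

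These conclusions are known, and our contribution is the proof. The compact case goes back to Jimbo \cite{Jimbo} (see also \cite{NG}). For $u\in C^3(M)$, Theorem~\ref{T2} is due to Farina, Mari and Valdinoci \cite[Theorem~1]{FMV}.

The usual test function is $\phi|\nabla u|$, as in the work of Sternberg and Zumbrun \cite{SZ}. The inequality it yields is empty on the critical set of $u$, which then has to be controlled by linear elliptic theory. In \cite{FSV} this is done by the unique continuation principle. In \cite{NG}, $|\nabla u|$ is identified as a first eigenfunction and elliptic regularity is applied. In \cite{FMV}, a positive solution of the linearized equation is taken from \cite{MP,FCS}, where its existence rests on Dirichlet problems and the Harnack inequality, and it is compared with $|\nabla u|$ through a Picone identity.

We remove this stage altogether, by testing stability with
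\[
\sqrt{\phi^2|\nabla u|^2+\eps^2\eta^2},
\]
where $\phi$ and $\eta$ are \emph{independent} cutoffs. The extra term costs only $\eps^2Q(\eta)$, and this rate forces $\nabla u/|\nabla u|$ to extend to a parallel field on all of $M$. Besides \eqref{BOC}, the argument uses integration by parts, the Cauchy--Schwarz inequality and dominated convergence. It treats the compact and parabolic cases at once, and it applies directly to $C^2$ solutions.

The ingredients have precedents. Regularizing a norm by $\sqrt{|\cdot|^2+\eps^2}$ is a classical device of Kato \cite{Kato}. Testing stability with the norm of a vector-valued function, written in polar form, is a known way to obtain inequalities of Sternberg--Zumbrun type (see, for instance, \cite[Lemma~6.3]{FRS}). Controlling a zero set by an energy bound on a regularization is in the spirit of \cite{BP}. We are not aware of an earlier use of the resulting inequality \eqref{GF}, or of the way it is exploited in Lemma~\ref{FLAT}.

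The method also gives Theorems~3 and~4 of \cite{FSV}. The first needs no nonvanishing assumption on $\Ric$ (compare \cite[Theorem~20]{FMV}), while the second needs the same correction as above, again because of $S^2\times\R$. Let $\mathcal B_R$ be the geodesic ball of radius $R$ about a fixed point, and let $\mathcal V_R$ be its volume.

\begin{theorem}\label{T3}
Let $M$ be complete, with $\Ric\ge0$. A stable solution $u$ of \eqref{PDE} is constant in each of the following cases:
\begin{itemize}
\item[(a)] $u$ is bounded, $f\ge0$ and $\liminf_{R\to\infty}R^{-4}\mathcal V_R=0$;
\item[(b)] $\liminf_{R\to\infty}R^{-2}\mathcal V_R\sup_{\mathcal B_R}|\nabla u|^2=0$ and $\Ric$ is positive definite at some point.
\end{itemize}
\end{theorem}

In \S\ref{S2} we integrate the Bochner formula, in \S\ref{S3} we test stability, and in \S\ref{S4} we let $\eps\to0$. Theorem~\ref{T1} follows in \S\ref{S5}. The last two sections prove Theorems~\ref{T2} and~\ref{T3} and are not needed for Theorem~\ref{T1}.

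\section{A preliminary result}\label{S2}

\begin{lemma}\label{L1}
If $u$ solves \eqref{PDE} and $\phi\in\Lip(M)$, then
\[
Q(\phi\nabla u)=\int_M|\nabla u|^2|\nabla\phi|^2-\phi^2\Ric(\nabla u,\nabla u).
\]
\end{lemma}

\begin{proof}
For smooth $v$ we have
\[
|\nabla(\phi\nabla v)|^2=\phi^2|H_v|^2+\tfrac12\langle\nabla\phi^2,\nabla|\nabla v|^2\rangle+|\nabla v|^2|\nabla\phi|^2 .
\]
Hence, multiplying \eqref{BOC} by $\phi^2$ and integrating by parts,
\[
\int_M|\nabla(\phi\nabla v)|^2-\Delta v\,\Div(\phi^2\nabla v)
=\int_M|\nabla v|^2|\nabla\phi|^2-\phi^2\Ric(\nabla v,\nabla v).
\]
Only two derivatives of $v$ appear here, so by approximation we may take $v=u$. Finally, \eqref{PDE} gives $\int_M\Delta u\,\Div(\phi^2\nabla u)=\int_Mf'(u)\phi^2|\nabla u|^2$.
\end{proof}

\section{A geometric inequality}\label{S3}

For $\eps>0$, consider the $C^1$ vector field
\[
\nu_\eps=\frac{\nabla u}{\sqrt{|\nabla u|^2+\eps^2}}.
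\]

\begin{theorem}\label{INEQ}
Let $\Ric\ge0$ and let $u$ be a stable solution of \eqref{PDE}. If $\phi,\eta\in\Lip(M)$ are equal to $1$ on an open set $U$, then
\begin{equation}\label{GF}
\int_U\big(|\nabla u|^2+\eps^2\big)|\nabla\nu_\eps|^2\le\int_M|\nabla u|^2|\nabla\phi|^2+\eps^2Q(\eta).
\end{equation}
\end{theorem}

\begin{proof}
Let $S=(\phi\nabla u,\eps\eta)$, a section of $TM\oplus\R$, and let $\xi=|S|\in\Lip(M)$. We have $|\nabla\xi|\le|\nabla S|$ wherever $S$ and $\xi$ are differentiable, hence almost everywhere. Indeed, $d\xi=\langle\nabla S,S/|S|\rangle$ where $S\ne0$, and $\xi$ has a minimum where $S=0$.

On $U$ we can write $S=\xi\sigma$, where $\sigma=(\nu_\eps,\eps/\xi)$ has unit length. Thus $\langle\nabla\sigma,\sigma\rangle=0$, and
\[
|\nabla S|^2-|\nabla\xi|^2=\xi^2|\nabla\sigma|^2\ge\big(|\nabla u|^2+\eps^2\big)|\nabla\nu_\eps|^2\qquad\text{on }U.
\]
Since $Q(\xi)\ge0$, the left side of \eqref{GF} is therefore at most
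\[
\int_M|\nabla S|^2-|\nabla\xi|^2=Q(S)-Q(\xi)\le Q(S)=Q(\phi\nabla u)+\eps^2Q(\eta).
\]
We conclude by Lemma~\ref{L1} and $\Ric\ge0$.
\end{proof}

\section{A flatness lemma}\label{S4}

\begin{lemma}\label{FLAT}
Let $\Ric\ge0$ and let $u$ be a nonconstant stable solution of \eqref{PDE}. Assume that each point has a precompact open neighborhood $U$ such that
\begin{equation}\label{CUT}
\inf\Big\{\int_M|\nabla u|^2|\nabla\phi|^2\;:\;\phi\in\Lip(M),\ \phi=1\text{ on }U\Big\}=0.
\end{equation}
Then there is a smooth, parallel, unit vector field $\nu$ on $M$ with $\nabla u=|\nabla u|\,\nu$.
\end{lemma}

\begin{proof}
Fix such a $U$ and a function $\eta\in\Lip(M)$ equal to $1$ on $U$. Taking the infimum over $\phi$ in \eqref{GF}, we get
\begin{equation}\label{KEY}
\int_U\big(|\nabla u|^2+\eps^2\big)|\nabla\nu_\eps|^2\le\eps^2Q(\eta)\qquad\text{for all }\eps>0.
\end{equation}
On $Z=\{\nabla u=0\}$ we have $\nabla\nu_\eps=H_u/\eps$, so \eqref{KEY} gives $\int_{U\cap Z}|H_u|^2\le\eps^2Q(\eta)$ for all $\eps$. Hence $H_u$, and with it $\nabla\nu_\eps$, vanishes almost everywhere on $U\cap Z$. By \eqref{KEY}, the Cauchy--Schwarz inequality and dominated convergence,
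\begin{equation}\label{LIM}
\Big(\int_U|\nabla\nu_\eps|\Big)^2\le Q(\eta)\int_{U\setminus Z}\frac{\eps^2}{|\nabla u|^2+\eps^2}\longrightarrow0\qquad\text{as }\eps\to0.
\end{equation}

Now $|\nu_\eps|\le1$, and $\nu_\eps$ converges pointwise on $M$ to the field $\nu$ equal to $\nabla u/|\nabla u|$ off $Z$ and to $0$ on $Z$. The sets $U$ cover $M$, so \eqref{LIM} shows that, in any chart,
\[
\partial_i\nu^k=-\Gamma^k_{ij}\nu^j
\]
in the sense of distributions, where $\Gamma^k_{ij}$ are the Christoffel symbols. The right side is locally bounded. Hence, after a change on a null set, $\nu$ is locally Lipschitz, and then the same equation shows that it is smooth and parallel.

The identity $\nabla u=|\nabla u|\,\nu$ holds almost everywhere, hence everywhere by continuity. Finally, $|\nu|$ is constant because $M$ is connected, and it equals $1$ at any point where $\nabla u\ne0$.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S5}

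Condition \eqref{CUT} holds in both cases: take $\phi=1$ if $M$ is compact, and use \eqref{PAR} and the bound on $|\nabla u|$ otherwise. Suppose that $u$ is not constant, and let $\nu$ be given by Lemma~\ref{FLAT}.

If $M$ is compact, then $\Div\nu=0$ gives
\[
\int_M|\nabla u|=\int_M\Div(u\nu)=0,
\]
a contradiction.

In the second case, we note that the curvature tensor annihilates the parallel unit field $\nu$. So $\Ric(\nu,\nu)=0$ everywhere, and $\Ric$ is nowhere positive definite, again a contradiction.\qed

\section{Proof of Theorem \ref{T2}}\label{S6}

Parabolicity and the gradient bound are used only to ensure \eqref{CUT}. Once Lemma~\ref{FLAT} provides $\nu$, the splitting follows by a standard flow argument, as in \cite{FMV}.

The function $w=|\nabla u|=\langle\nabla u,\nu\rangle$ is $C^1$, and $H_u=\nabla w\otimes\nu$. This tensor is symmetric and has trace $-f(u)$, so
\begin{equation}\label{ODE}
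\nabla u=w\,\nu,\qquad\nabla w=-f(u)\,\nu.
\end{equation}
Choose $p$ with $w(p)>0$. The distribution $\nu^\perp$ is parallel, hence integrable, and its leaf $N$ through $p$ is totally geodesic and complete. The flow $\Phi_t$ of $\nu$ is defined for all $t$ and consists of isometries preserving $\nu$. Thus $(x,t)\mapsto\Phi_t(x)$ is a local isometry from $N\times\R$ to $M$, and it is onto because $N\times\R$ is complete.

By \eqref{ODE}, $u$ and $w$ are constant on $N$, and $u(\Phi_t(x))=y(t)$ for all $x\in N$, where $y$ is the unique solution of
\[
y''=-f(y),\qquad y(0)=u(p),\qquad y'(0)=w(p)>0.
\]
Moreover $y'(t)=w(\Phi_t(p))\ge0$. At a zero of $y'$ we would then also have $f(y)=-y''=0$, and $y$ would be constant by uniqueness. Hence $y'>0$.

If $\Phi_t(x)=\Phi_s(z)$ with $x,z\in N$, then $y(t)=y(s)$, so $t=s$ and $x=z$. The local isometry is therefore bijective.\qed

\section{Proof of Theorem \ref{T3}}

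Let $d$ be the distance from the center of the balls $\mathcal B_R$, and let $\tau_R=\min\{1,(2-d/R)^+\}$. Then $\tau_R\in\Lip(M)$, $\tau_R=1$ on $\mathcal B_R$, and
\begin{equation}\label{TAU}
\int_M|\nabla u|^2|\nabla\tau_R|^2\le R^{-2}\int_{\mathcal B_{2R}}|\nabla u|^2 .
\end{equation}
In case (b) this gives \eqref{CUT}, and we conclude as in \S\ref{S5}.

In case (a) we use the Caccioppoli estimate, as in \cite{FSV}. With $v=\sup u-u$,
\[
0\le\int_Mf(u)\,v\,\tau_{2R}^2=-\int_M\tau_{2R}^2|\nabla u|^2+2\int_Mv\,\tau_{2R}\langle\nabla u,\nabla\tau_{2R}\rangle .
\]
By the Cauchy--Schwarz inequality,
\[
\int_{\mathcal B_{2R}}|\nabla u|^2\le4\int_Mv^2|\nabla\tau_{2R}|^2\le\|v\|_{L^\infty}^2R^{-2}\mathcal V_{4R},
\]
so \eqref{TAU} again gives \eqref{CUT}. If $u$ were not constant, \S\ref{S6} would produce a bounded function $y$ on $\R$ with $y'>0$ and $y''=-f(y)\le0$. This is impossible, since a bounded concave function on $\R$ is constant.\qed

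\end{document}
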